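\documentclass{article}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\operatorname{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\row}{\mathrm{row}}
\newcommand{\cell}{\mathrm{cell}}

\title{First-Order Model-Checking Is Hard on\\
Unlabeled Random Graphs and Complex Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The degrees of many real networks follow a power law with exponent between two
and three. First-order model-checking is known to be fixed-parameter tractable
on average on standard network models with exponent at least three. The known
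lower bounds for smaller exponents, and for Erd\H{o}s--R\'enyi graphs, need an
adversary who writes a hard instance into vertex labels. Whether the random
graphs themselves are hard has been open.

We give a worst-case to average-case reduction that uses no labels. Suppose
model-checking takes expected FPT time on Chung--Lu graphs with some exponent
$2<\alpha<3$, or on $G(n,n^{-a})$ for some rational $0<a<1$. Then the shortest
independent vectors problem can be approximated within a polynomial factor on
\emph{every} $d$-dimensional lattice in time $2^{\eps d}$, for every $\eps>0$.
This holds even for model-checking algorithms that err with a sufficiently
small inverse polynomial probability. Under the exponential hardness of this
lattice problem, three is therefore the exact threshold for unlabeled
Chung--Lu graphs.

The graphs $G(n,1/2)$ and $G(n,n^{-a})$ with irrational $a$ obey a zero-one law
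and need a different argument. We show that expected FPT time on these models
would let us learn $k$-juntas in polynomial time with an exponent independent
of $k$. On $G(n,1/2)$ this is already true for the dominating set problem.
\end{abstract}

\section{Introduction}

Network science describes large social, biological and technical networks by
random graph models. One of the features these models reproduce is a
\emph{power-law degree distribution}: about a $k^{-\alpha}$ fraction of the
vertices has degree $k$. Measured exponents $\alpha$ mostly lie between two and
three~\cite{CSN}.

To find out which problems are easy on such networks, it is natural to treat
all problems definable in a logic at once. For first-order logic this leads to
the following parameterized problem.

\begin{center}
\fbox{\begin{tabular}{rl}
\multicolumn{2}{l}{First-order model-checking}\\
\emph{Input:} & An $n$-vertex graph $G$ and a first-order sentence $\varphi$\\
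\emph{Parameter:} & The length $|\varphi|$\\
\emph{Problem:} & Decide whether $G\models\varphi$.
\end{tabular}}
\end{center}

The goal is FPT time, that is, time $f(|\varphi|)n^{O(1)}$. In the worst case
this is achievable on nowhere dense classes~\cite{GKS} and, by a recent result,
on all monadically dependent classes, which is optimal among hereditary
classes~\cite{DMT}. Much less is known about random graphs~\cite{Grohe08}.
Dreier, Kuinke and Rossmanith~\cite{DKR} achieve almost linear expected FPT
time on many models with exponent at least three. Lower bounds for smaller
exponents~\cite{DR} let an adversary look at the random graph and then label
its vertices. The hard instance sits in the labels. So it remained possible
that networks with realistic exponents are easy, and \cite{DKR} calls the
removal of the labels a big open question.

We answer this question for all three families of models in~\cite{DR}, under
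hardness assumptions that differ from the one used there.
\begin{itemize}
\item Unlabeled Chung--Lu graphs with $2<\alpha<3$ and unlabeled
$G(n,n^{-a})$ with rational $0<a<1$ are hard, unless a worst-case lattice
problem has subexponential algorithms.
\item Unlabeled $G(n,1/2)$ is hard, unless juntas are easy to learn. The same
holds for $G(n,n^{-a})$ with irrational $0<a<1$.
\end{itemize}

\subsection{Average Case Complexity}

A \emph{random graph model} is a sequence $(\mathcal G_n)$ of distributions on
graphs with vertex set $\{1,\dots,n\}$. Model-checking takes \emph{expected FPT
time} on the model if some algorithm that is always correct has expected run
time $f(|\varphi|)n^{O(1)}$ on $G\sim\mathcal G_n$. We rule out weaker
guarantees, in the style of heuristic schemes~\cite{BT}.

\begin{definition}\label{def:tractable}
Model-checking is \emph{tractable on average} on $(\mathcal G_n)$ if there is a
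constant $c$ such that every sentence $\varphi$ has a randomized algorithm
$\mathcal A_\varphi$ with the following properties. On input $G$ and $\delta>0$
it runs in time $O((n/\delta)^c)$, where the hidden constant may depend on
$\varphi$. For $G\sim\mathcal G_n$ it returns the truth value of $\varphi$ with
probability at least $1-\delta$. If, on every graph, $\mathcal A_\varphi$
returns either the correct value or ``don't know'', we say that model-checking
is \emph{errorlessly} tractable on average.
\end{definition}

Stopping a run after $1/\delta$ times its expected length shows, by Markov's
inequality,
\[
\text{expected FPT time}\ \Rightarrow\ \text{errorlessly tractable on average}
\ \Rightarrow\ \text{tractable on average}.
\]

\subsection{Previous Work}

Grohe~\cite{Grohe01} obtained expected FPT time on $G(n,p)$ for
$p\le n^{-1+o(1)}$. The algorithm of~\cite{DKR} covers, among other models,
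Chung--Lu graphs with $\alpha\ge3$. Dreier and Rossmanith~\cite{DR} proved
hardness with adversarial labels, unless $\mathrm{AW}[*]\subseteq
\mathrm{FPT/poly}$. Their result covers $G(n,1/2)$, $G(n,n^{-a})$ with rational
$0<a<1$, and Chung--Lu graphs with rational $2.5<\alpha<3$. Smaller exponents
$\alpha$ are listed as open in~\cite{DKR}, even with labels.

Fountoulakis, Friedrich and Hermelin~\cite{FFH} showed that $k$-clique is FPT
on average on Erd\H{o}s--R\'enyi graphs and asked about $k$-dominating set.
\emph{Counting} cliques in these graphs has a worst-case to average-case
reduction~\cite{BBB}, but first-order sentences cannot count.

The graphs $G(n,1/2)$ satisfy a zero-one law~\cite{Fagin}. Shelah and
Spencer~\cite{SS} proved one for $G(n,n^{-a})$ with irrational $a$. For
rational $a$ they refuted it, using definable sets of slowly growing size. We
borrow that idea in Section~\ref{sec:ER}.

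Brakerski, Stephens-Davidowitz and Vaikuntanathan~\cite{BSV} reduced worst-case
lattice problems to average-case $k$-SUM, building on the algorithms
of~\cite{BKW,Wagner}. Section~\ref{sec:lattice} is a variant of their
reduction. The connection between refutation and learning behind
Section~\ref{sec:learning} is known in other forms~\cite{Vadhan}.
Vardi~\cite{Vardi} recently derived hardness of learning juntas from learning
with errors. His juntas grow with the number of variables, whereas a fixed
sentence calls for juntas of constant size.

\section{Our Results}

\subsection{Hardness Assumptions}

In the \emph{shortest independent vectors problem} $\mathrm{SIVP}_\gamma$ we
are given a basis of a $d$-dimensional lattice. We have to find $d$ linearly
independent lattice vectors whose maximum length is within a factor $\gamma$ of
the optimum. For polynomial $\gamma$, the best known algorithms take time
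$2^{\Theta(d)}$; see~\cite{BSV}. Our first assumption is a worst-case one.

\begin{hypothesis}[Lattices]\label{hyp:lattice}
There is an $\eps>0$ such that no randomized algorithm solves
$\mathrm{SIVP}_{d^5}$ in time $2^{\eps d}$ times a polynomial in the input
length.
\end{hypothesis}

A \emph{$k$-junta} is a function $f\colon\{0,1\}^N\to\{0,1\}$ that depends on
at most $k$ variables. To \emph{learn} it means to identify it, with
probability at least $2/3$, from examples $(x,f(x))$ with uniformly random $x$.
The presumed hardness of this task goes back to~\cite{BFKL}, and the best known
algorithms take time $N^{\Theta(k)}$~\cite{MOS,Valiant}.

\begin{hypothesis}[Juntas]\label{hyp:junta}
For every $c$ there is a $k$ such that $k$-juntas cannot be learned in time
$O(N^c)$.
\end{hypothesis}

\subsection{Model-Checking}

Our main result is the following reduction.

\begin{theorem}\label{thm:main}
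Consider the Chung--Lu model with exponent $2<\alpha<3$, or $G(n,n^{-a})$ with
rational $0<a<1$. If model-checking is tractable on average on this model, then
Hypothesis~\ref{hyp:lattice} is false.
\end{theorem}

The analogous statement for $G(n,1/2)$ cannot be expected. There, answering
with the limit truth value of $\varphi$ is wrong only with exponentially small
probability. The difficulty lies in being certain of the answer.

\begin{theorem}\label{thm:junta}
Consider $G(n,1/2)$, or $G(n,n^{-a})$ with irrational $0<a<1$. If
model-checking is errorlessly tractable on average on this model, then
Hypothesis~\ref{hyp:junta} is false. For $G(n,1/2)$ it suffices to handle the
sentences ``there is a dominating set of size at most $k$''.
\end{theorem}

\subsection{Structure}

Theorem~\ref{thm:main} rests on a structural property. With inverse polynomial
probability, the random graph contains a first-order definable \emph{table}
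with polynomially many rows, logarithmically many columns and independent
random entries. A row is a vertex $u$, a column $c$ is represented by a vertex
set $T_c$, and the entry is the number of neighbors of $u$ in $T_c$. The formal
statement is Definition~\ref{def:tables}.

\begin{theorem}\label{thm:tables}
The Chung--Lu model with exponent $2<\alpha<3$ and the model $G(n,n^{-a})$ with
rational $0<a<1$ have random tables.
\end{theorem}

\section{Techniques}

An algorithm that is fast on average is still fast after we condition on an
event of probability $n^{-\kappa}$. This lets us prescribe $O(\log n)$ bits of
the graph, which is far too little to store a hard instance. We spend these
bits on naming a few vertices and on controlling the sizes of a few small sets.
The hard instance consists of random edges that the graph has anyway.

Suppose we have a table with $A\log n$ columns whose entries are close to
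uniform modulo a constant $Q$. A sentence can say that some $k$ rows add up to
zero modulo $Q$ in every column. This is the average-case $k$-SUM problem in
dimension $d\approx A\log n$. An FPT algorithm decides it in time
$n^{O(1)}=2^{O(d/A)}$, and $A$ can be as large as we like.

It is essential that $\kappa$ does not grow with $A$. In particular we cannot
afford to choose the columns one by one. In Chung--Lu graphs the columns are
common neighbors of two named vertices, and we pay only for excluding a thin
tail of light vertices. In Erd\H{o}s--R\'enyi graphs we pay for two sets of
size $O(\sqrt{\log n})$ and index the columns by pairs.

Under a zero-one law we work with polynomially many columns instead. A typical
matrix of that shape shows every pattern on any $k+1$ rows. A matrix of
examples of a $k$-junta does not. An errorless algorithm has to notice the
difference, and this reveals a relevant variable.

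Sections~\ref{sec:CL} and~\ref{sec:ER} prove Theorem~\ref{thm:tables}.
Section~\ref{sec:reduction} derives Theorem~\ref{thm:main}, and
Section~\ref{sec:zeroone} proves Theorem~\ref{thm:junta}.

\section{Notations and Definitions}

\subsection{Graphs, Logic and Probabilities}

Graphs are simple, and formulas use only adjacency and equality. We write
$N(u)$ for the neighborhood of $u$ and $\log$ for the binary logarithm. For
each fixed $t$, first-order logic can express that a definable set has exactly
$t$ elements. An event holds \emph{a.a.s.} if its probability tends to one.
Throughout, $n$ is large compared with all constants.

We assume that the edge probabilities of a model can be computed to $n$ bits in
polynomial time, as is the case for algebraic parameters. The resulting
rounding errors are exponentially small, and we ignore them.

\subsection{Random Graph Models}

In $G(n,p)$ every pair is an edge independently with probability $p$. In the
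\emph{Chung--Lu model}~\cite{CL} with exponent $\alpha>2$, vertex $i$ has
weight $w_i=c_0(n/i)^\beta$, where $\beta=1/(\alpha-1)$ and $c_0>0$ is a
constant. The pair $ij$ is an edge independently with probability
$p_{ij}=\min\{1,w_iw_j/\sum_l w_l\}$. For $\alpha<3$ the truncation at one is
unavoidable. Since $\sum_l w_l=\Theta(n)$, we can write
\begin{equation}\label{eq:CL}
p_{ij}=\min\bigl\{1,(\Delta/(ij))^\beta\bigr\},\qquad
\Delta=\Theta(n^{3-\alpha}),\qquad \Delta^\beta=\Theta(n^{2\beta-1}).
\end{equation}

\subsection{Random Tables}

An \emph{exploration} is a deterministic algorithm that learns about a graph
only by querying pairs of vertices. It either fails, or succeeds and outputs a
vertex set $R$ and a family $(T_c)_{c\in C}$ of vertex sets. The
\emph{transcript} consists of the queries and their answers. In our models, the
unqueried pairs remain independent given the transcript, with their original
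probabilities. We write $X_{uc}=|N(u)\cap T_c|$.

\begin{definition}\label{def:tables}
A model with independent edges \emph{has random tables} if there are
$\kappa,\theta>0$ such that for every $A\ge1$ there is a $K$ with the following
property. For every $\sigma\ge1$ there are a constant $\bar\mu$, formulas
$\row(u)$ and $\cell(x,y,y')$, and an exploration with run time $O(n^\kappa)$,
such that for all large $n$:
\begin{enumerate}
\item The exploration succeeds with probability at least $n^{-\kappa}$.
\item On success, $R$ and the sets $T_c$ are pairwise disjoint, and no pair
between $R$ and a set $T_c$ has been queried. Moreover $|R|\ge n^\theta$ and
$A\log n\le|C|\le K\log n$.
\item On success, given the transcript, every $X_{uc}$ with $u\in R$ and
$c\in C$ has variance at least $\sigma^2$ and mean at most $\bar\mu$.
\item Conditioned on success, with probability at least $1-n^{-7}$ the formulas
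\emph{define the table}. This means that $\row$ defines $R$, and that the
non-empty sets of the form $\{x\mid G\models\cell(x,y,y')\}$ are exactly the
sets $T_c$.
\end{enumerate}
\end{definition}

Both explorations below first test a \emph{marker event} $\mathcal E$. They
succeed if $\mathcal E$ holds and the sets they construct satisfy Properties~2
and~3. These conditions can be checked in polynomial time.

\section{Random Tables in Chung--Lu Graphs}\label{sec:CL}

In this section we prove the first half of Theorem~\ref{thm:tables}. Fix
$2<\alpha<3$, so that $1/2<\beta<1$, and fix $A$ and $\sigma$. We name four
vertices, use them to select $\Theta(\log n)$ hubs, and let $T_c$ consist of
private neighbors of the hub $c$. Finally we select rows of the right weight.

\subsection{Naming Four Vertices}

Let $h=2\lceil50A\log n\rceil$. The vertices to be named are
\[
z_0=h/2,\qquad z_s=\lfloor\Delta/h\rfloor-s\quad(s=1,2,3).
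\]
Split the last $34$ vertices into \emph{markers} $M_0,\dots,M_3$ with
$|M_s|=7+s$. Let $\mathcal E$ be the event that, for every $s$, the set
$M_s\cup\{z_s\}$ is a clique and the vertices of $M_s$ have no further
neighbors.

\begin{lemma}\label{lem:CLmarkers}
We have $\Pr[\mathcal E]\ge n^{-O(1)}$ with an absolute exponent. There are
fixed formulas that, conditioned on $\mathcal E$, define each $M_s$ and each
$z_s$ with probability at least $1-n^{-13}$.
\end{lemma}
\begin{proof}
By~\eqref{eq:CL}, every pair is an edge with probability $\Omega(1/n)$. A
marker vertex has expected degree $O(1)$, and all its edge probabilities are
$o(1)$. The event $\mathcal E$ prescribes a fixed number of edges, and the
prescribed non-edges are all absent with probability $\Omega(1)$. This gives
the first claim.

The formula for $M_s$ describes the members of cliques of size $7+s$ in which
every vertex has degree exactly $7+s$. The formula for $z_s$ describes the
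common neighbors of $M_s$. Condition on $\mathcal E$. A vertex
$i\le n/\log^4n$ has $\Omega((n/i)^\beta)=\Omega(\log^2n)$ expected neighbors
among the non-marker vertices above $n/2$. With probability
$1-n^{-\omega(1)}$, all these vertices, including the $z_s$, thus have degree
above ten. Two non-marker vertices above $n/\log^4n$ are adjacent with
probability $n^{-1+o(1)}$. So seven of them form a clique with probability at
most $n^{7-21+o(1)}$.

Outside these two bad events, a clique as in the formula for $M_s$ contains a
marker vertex. By its degree, this vertex lies in $M_s$. The clique is then
contained in $M_s\cup\{z_s\}$ and avoids $z_s$, so it equals $M_s$.
\end{proof}

From now on we condition on $\mathcal E$. A vertex is \emph{ordinary} if it is
neither in a marker nor one of the $z_s$.

\subsection{Columns}

In the first stage we query all pairs at $z_1,z_2,z_3$. Let $C$ be the set of
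ordinary vertices adjacent to $z_1$ and $z_2$ but not to $z_3$. Let $H$ be the
set of ordinary vertices adjacent to $z_1$ and $z_3$ but not to $z_2$. The set
$C$ indexes the columns, and $H$ will be used to select the rows. Put
$C^+=C\cup H$.

\begin{lemma}\label{lem:CLcolumns}
There is an integer $L$, depending only on $\alpha$ and $A$, such that with
probability at least $1/(2n)$ we have $C^+\subseteq(h,Lh]$ and
$|C|,|H|\ge A\log n$.
\end{lemma}
\begin{proof}
A vertex $j\le h$ is adjacent to all of $z_1,z_2,z_3$, so it is not in $C^+$.
For $j\ge2h$, each of the three edges has probability $(1+o(1))(h/j)^\beta$.
For $j\in[2h,4h]$ this lies in $[1/5,3/4]$, so $j$ belongs to each of $C$ and
$H$ with probability at least $1/100$. By Chernoff's bound, a.a.s.\ both sets
have at least $A\log n$ elements in $[2h,4h]$.

A vertex $j>Lh$ is in $C^+$ with probability at most $3(h/j)^{2\beta}$. As
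$2\beta>1$, we can choose $L\ge4$ so that these bounds are at most $1/2$ and
their sum is at most $3hL^{1-2\beta}/(2\beta-1)\le\frac12\ln n$. Since
$1-x\ge e^{-2x}$ on $[0,1/2]$, no such $j$ is in $C^+$ with probability at
least $1/n$. This event is independent of the edges at $[2h,4h]$.
\end{proof}

Fix an outcome as in the lemma. In the second stage we query all pairs at
$C^+\cup\{z_0\}$. For $c\in C^+$, let $T_c$ be the set of ordinary vertices
$x\notin C^+$ that are not adjacent to $z_0$ and satisfy
$N(x)\cap C^+=\{c\}$. Let $T$ be the union of these disjoint sets, and let
$S_c=\sum_{x\in T_c}x^{-\beta}$. Every $x\le2\Delta/h$ is adjacent to $z_0$.
Hence only vertices $x>2\Delta/h$ can lie in $T$, and for them
\begin{equation}\label{eq:light}
p_{xj}=(\Delta/(xj))^\beta\le2^{-\beta}\le3/4\qquad\text{for all }j\ge h.
\end{equation}

\begin{lemma}\label{lem:CLcells}
There is a number $S=\Delta^{1-\beta+o(1)}$, determined by the first stage,
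such that a.a.s.\ $S/2\le S_c\le8LS$ for all $c\in C^+$.
\end{lemma}
\begin{proof}
Let $S=\min_c\E[S_c]$. For ordinary $x>2\Delta/h$ and $c,c'\in C^+$,
\eqref{eq:light} gives
\[
\frac{\Pr[x\in T_c]}{\Pr[x\in T_{c'}]}
=\frac{p_{xc}(1-p_{xc'})}{p_{xc'}(1-p_{xc})}\le4L .
\]
So $S\le\E[S_c]\le4LS$ for all $c$. Also
$\E[S_c]\le\sum_{x>2\Delta/h}x^{-\beta}(\Delta/(xh))^\beta=O(\Delta^{1-\beta})$.

A vertex $x\in[\Delta\log^2n,\,2\Delta\log^2n]$ has $O(\log^{1-3\beta}n)=o(1)$
expected neighbors in $C^+\cup\{z_0\}$. It thus lies in $T_c$ with probability
$(1-o(1))p_{xc}=(\log n)^{-O(1)}$. These vertices contribute
$\Delta^{1-\beta-o(1)}$ to $\E[S_c]$, which proves the estimate for $S$.
Finally, $S_c$ is a sum of independent non-negative terms of size at most
$\Delta^{-\beta+o(1)}$. Chernoff's bound and a union bound over $c$ finish the
proof.
\end{proof}

\subsection{Rows}

Let $U$ be the set of ordinary vertices outside $C^+\cup T$. Let $b$ be a large
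constant and $b'=128Lb$. In the third stage we query all pairs between $U$ and
the sets $T_c$ with $c\in H$, and we put
\[
R=\{u\in U\mid b\le X_{uc}\le b'\text{ for all }c\in H\}.
\]
Let $\tau=(3-\alpha)(\alpha-1)=1-(\alpha-2)^2$, so that $0<\tau<1$.

\begin{lemma}\label{lem:CLrows}
If $b$ is large enough, then a.a.s.\ over the second and third stage,
$|R|\ge n^{\tau/2}$ and every $X_{uc}$ with $u\in R$, $c\in C$ has variance at
least $b/(512L)$ and mean at most $32Lb'$.
\end{lemma}
\begin{proof}
Assume the conclusion of Lemma~\ref{lem:CLcells}, and let
$\mu_u=(\Delta/u)^\beta S$. For $u\in U$ with $u>h$ and $c\in C^+$,
\eqref{eq:light} shows that $X_{uc}$ has mean
$\mu_{uc}=(\Delta/u)^\beta S_c\in[\mu_u/2,\,8L\mu_u]$ and variance in
$[\mu_{uc}/4,\,\mu_{uc}]$. For $u\le h$ the mean is at least
$(\Delta/h)^\beta S/2$, which tends to infinity, and the variance is at most
the mean. The variables $X_{uc}$ are independent.

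If $u>h$ and $\mu_u<b/(64L)$, then $\Pr[X_{uc}\ge b]\le1/8$ by Markov's
inequality. If $\mu_u>4b'$ or $u\le h$, then the mean is at least $2b'$, and
$\Pr[X_{uc}\le b']\le1/8$ by Chebyshev's inequality. In both cases $u$ enters
$R$ with probability at most $8^{-|H|}\le n^{-3}$. So a.a.s.\ every $u\in R$
satisfies $u>h$ and $b/(64L)\le\mu_u\le4b'$. This gives the bounds on variance
and mean.

Now consider $I=\{u\mid4b\le\mu_u\le8b\}$. This is the interval
$[u_0,2^{1/\beta}u_0]$ with
$u_0=\Delta(S/(8b))^{1/\beta}=\Delta^{1/\beta+o(1)}=n^{\tau+o(1)}$. It is
determined by the first stage. A vertex of $I$ lies in $T$ with probability at
most $|C^+|(\Delta/u_0)^\beta=o(1)$, so a.a.s.\ half of $I$ is in $U$. For
$u\in I\cap U$ we have $2b\le\mu_{uc}\le b'/2$, and Chebyshev's inequality
gives $\Pr[b\le X_{uc}\le b']\ge1-4/b$. These vertices enter $R$ independently,
each with probability at least $(1-4/b)^{Lh}$. This is at least $n^{-\tau/4}$
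for large $b$, and Chernoff's bound yields $|R|\ge n^{\tau/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tables} for Chung--Lu graphs]
Take $\theta=\tau/2$ and $K=102LA$. Choose $b\ge1024L\sigma^2$ large enough for
Lemma~\ref{lem:CLrows}, and let $\bar\mu=64Lb'$. The exploration outputs $R$
and $(T_c)_{c\in C}$. It has queried no pair between these sets. By the lemmas
above, it succeeds with probability at least $1/(4n)$ given $\mathcal E$. Hence
$\kappa$ can be chosen independently of $A$ and $\sigma$.

The sets $C,H,T_c,U,R$ are obtained from the $M_s$ and $z_s$ by first-order
definitions that do not depend on $n$. Let $\row$ define $R$, and let
$\cell(x,y,y')$ say that $y\in C$ and $x\in T_y$. By Lemma~\ref{lem:CLmarkers},
conditioned on success these formulas fail to define the table with probability
at most $4n\cdot n^{-13}\le n^{-7}$.
\end{proof}

\section{Random Tables in Erd\H{o}s--R\'enyi Graphs}\label{sec:ER}

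Let $p=n^{-a}$ with $0<a<1$. We build definable sets by repeatedly passing to
neighbors. The first two subsections apply to every $a$ and are used again in
Section~\ref{sec:zeroone}.

\subsection{Markers}

Let $g=\lceil20/a\rceil+1$. Fix disjoint vertex sets $M_0,M_1,M_2$ with
$|M_i|=g+i$, and let $\mathcal E$ be the event that all three are cliques. Then
$\Pr[\mathcal E]=n^{-O(1)}$, with an exponent that depends only on $a$. Call a
clique of size $g$ \emph{stray} if it is not contained in a single $M_i$.

\begin{lemma}\label{lem:ERmarkers}
Conditioned on $\mathcal E$, a stray clique exists with probability
$O(n^{-9})$. If there is none, then $M_i$ is the set of vertices that lie in a
maximal clique of size $g+i$.
\end{lemma}
\begin{proof}
There are $O(n^t)$ sets of size $g$ with exactly $t\ge1$ vertices outside the
markers. Each needs at least $t(g-1)/2$ edges beyond those given by
$\mathcal E$, and $a(g-1)/2\ge10$. A set inside the union of the markers that
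meets two of them needs at least $g-1$ further edges. The first claim follows
by a union bound. Without stray cliques, every clique of size at least $g$ lies
in one marker, which gives the second claim.
\end{proof}

We condition on $\mathcal E$ and query all pairs at $M_0$. Let $V_j$ be the set
of non-marker vertices with exactly $j$ neighbors in $M_0$. A.a.s.\
$|V_j|=(1+o(1))\binom gj n^{1-aj}$ for all $j$ with $aj<1$.

\subsection{Growing Definable Sets}

A vertex is \emph{used} if it lies in a marker or in a set produced by one of
the operations below. We never query a pair of unused vertices. A set of used
vertices is \emph{fresh} if no pair between it and an unused vertex has been
queried. Initially $M_1$ and $M_2$ are fresh.

A \emph{step of type $j$} takes a family $(Z_c)$ of disjoint sets whose union
$Z$ is fresh. It queries all pairs between $Z$ and the unused vertices of
$V_j$. It produces the family $(Z_c')$, where $Z'_c$ consists of the unused
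vertices of $V_j$ that have exactly one neighbor in $Z$, with this neighbor
lying in $Z_c$. The new sets are disjoint and fresh, and fresh sets disjoint
from $Z$ stay fresh. If the old family and the used vertices are first-order
definable, then so is the new family, with the same parameters.

\begin{lemma}\label{lem:step}
Suppose that $aj<1$, that $o(|V_j|)$ vertices of $V_j$ are used, and that
$p|Z|=o(1)$. Then $|Z_c'|$ is binomially distributed with mean
\[
(1+o(1))\tbinom gj\,|Z_c|\,n^{1-a(j+1)} .
\]
If these means are $n^{\Omega(1)}$, then a.a.s.\ every $|Z'_c|$ is within a
factor $1+o(1)$ of its mean, and the step uses $o(|V_j|)$ vertices.
\end{lemma}
\begin{proof}
The unused vertices of $V_j$ behave independently. Each joins $Z_c'$ with
probability $|Z_c|p(1-p)^{|Z|-1}=(1-o(1))p|Z_c|$. Now apply Chernoff's bound
and a union bound over $c$.
\end{proof}

Let $y_i=i-a\lfloor i/a\rfloor\in[0,a)$ and
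$j_i=\lfloor i/a\rfloor-\lfloor(i-1)/a\rfloor-1\ge0$. Then
\begin{equation}\label{eq:exponents}
y_i=y_{i-1}+1-a(j_i+1)\qquad\text{and}\qquad aj_i<1 .
\end{equation}
So steps of types $j_1,\dots,j_i$ turn a set of bounded size into one of size
$\Theta(n^{y_i})$, as long as $y_1,\dots,y_i$ are positive.

\subsection{Rational Exponents}

\begin{proof}[Proof of Theorem~\ref{thm:tables} for Erd\H{o}s--R\'enyi graphs]
Let $r$ be the numerator of $a$ in lowest terms. Then $y_1,\dots,y_{r-1}$ are
positive and $y_r=0$. Also $j_r\ge1$, because $a(j_r+1)=1+y_{r-1}>a$.

A \emph{run} consists of steps of types $j_1,\dots,j_{r-1}$; it is empty if
$r=1$. Apply a run to $O(\log n)$ fresh non-empty sets of bounded size. By
Lemma~\ref{lem:step} and~\eqref{eq:exponents}, a.a.s.\ it multiplies each size
by $(1+o(1))\lambda n^{y_{r-1}}$, where $\lambda=\prod_{i<r}\binom g{j_i}$. Put
\[
\mu=\lambda\tbinom g{j_r-1},\qquad b=\lceil2\sigma^2/\mu\rceil,\qquad
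q_b=e^{-\mu}\mu^b/b!,\qquad t=\bigl\lceil\sqrt{2A\log n/q_b}\,\bigr\rceil .
\]
The exploration has three stages. Each probability below is conditioned on an
arbitrary outcome of the earlier steps that has the stated sizes. Such an
outcome uses an $o(1)$ fraction of each relevant $V_j$.

\emph{Two small sets.} Apply a run and then a step of type $j_r$ to $M_1$, and
call the result $Y$. Obtain $Y'$ from $M_2$ in the same way. Since $y_r=0$, the
size of $Y$ is binomial with $n^{\Omega(1)}$ trials and mean $\Theta(1)$. It
equals $t$ with probability $e^{-O(t\log t)}=n^{-o(1)}$, and the same holds for
$Y'$. Assume from now on that $|Y|=|Y'|=t$.

\emph{Columns.} Apply a run to the family of singletons of $Y$. This gives sets
$Z_v$ for $v\in Y$, with union $Z$. Both $Z$ and $Y'$ are fresh. Query all
pairs between $Z\cup Y'$ and the unused vertices of $V_{j_r-1}$. Put such a
vertex into $W_{vv'}$ if it has exactly one neighbor in $Z$, this neighbor lies
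in $Z_v$, and its only neighbor in $Y'$ is $v'$. The sets $W_{vv'}$ are now
used and fresh.

Each candidate joins $W_{vv'}$ with probability
$(1+o(1))\lambda n^{y_{r-1}}p^2$. By~\eqref{eq:exponents}, the mean of
$|W_{vv'}|$ is $\mu+o(1)$. The sizes are multinomial, so any two of them
converge jointly, and uniformly over the pairs, to independent Poisson
variables with mean $\mu$. Let $C$ be the set of pairs $(v,v')$ with
$|W_{vv'}|=b$. By Chebyshev's inequality, a.a.s.\
$|C|=(1+o(1))q_bt^2=(2+o(1))A\log n$.

\emph{Entries.} Apply a run and then a step of type $j_r-1$ to the family
$(W_c)_{c\in C}$, and call the result $(T_c)_{c\in C}$. A.a.s.\
$|T_c|=(1+o(1))b\mu n^a$ for all $c$. Let $R$ be the set of unused vertices.
Then $|R|\ge n/2$, and no pair between $R$ and the fresh sets $T_c$ has been
queried. Each $X_{uc}$ is binomial with mean and variance $b\mu+o(1)$.

Properties 2 and 3 thus hold with $\theta=1/2$, $K=3A$ and $\bar\mu=2b\mu$.
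Given $\mathcal E$, the exploration succeeds with probability $n^{-o(1)}$, so
$\kappa$ depends only on $a$. All sets arise from the markers by a bounded
number of first-order definitions. Let $\row$ define $R$, and let
$\cell(x,v,v')$ say that $(v,v')\in C$ and $x\in T_{(v,v')}$. By
Lemma~\ref{lem:ERmarkers}, conditioned on success these formulas fail with
probability at most $n^{-9+o(1)}$.
\end{proof}

\section{Model-Checking Solves Lattice Problems}\label{sec:reduction}

We now prove Theorem~\ref{thm:main} for every model that has random tables. We
first turn a model-checking algorithm into an algorithm that writes a given
vector as a short sum of random vectors. We then use such sums to find short
lattice vectors.

\subsection{From Sentences to Sums}

\begin{lemma}\label{lem:sums}
Suppose a model has random tables and model-checking is tractable on average on
it. Then there is an integer $c_1$ such that for every $0<\eps<1/4$ there are
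an integer $k$, a prime $Q\ge(k+1)^2$, and a randomized algorithm $\mathcal B$
with the following property. Let $d$ be large, $\ell=2^{c_1\lceil\eps d\rceil}$
and $z\in\Z_Q^d$. Given $z$ and a list of $\ell$ independent uniform vectors
from $\Z_Q^d$, the algorithm runs in time $\ell$. With probability at least
$1/\ell$ it finds at most $k$ list entries whose sum is $z$.
\end{lemma}
\begin{proof}
Let $n=2^{\lceil\eps d\rceil}$ and $A=1/\eps$. Take $\kappa,\theta,K$ from
Definition~\ref{def:tables}. Choose a prime $Q$ so large that
$k=\lceil K\log Q/\theta\rceil$ satisfies $(k+1)^2\le Q$. On success, the
number $D=|C|$ of columns satisfies $d\le A\log n\le D\le K\log n$.

\emph{Symbols.} Let $X$ be a sum of independent Bernoulli variables with
parameters $p_i$ and total variance at least $\sigma^2$. For a $Q$-th root of
unity $\zeta\ne1$ we have $|1-p_i+p_i\zeta|^2\le1-16p_i(1-p_i)/Q^2$, so
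$|\E[\zeta^X]|\le e^{-8\sigma^2/Q^2}$. By Fourier inversion, $X$ lies in each
residue class modulo $Q$ with probability $1/Q\pm e^{-8\sigma^2/Q^2}$.

Define the \emph{symbol} $Y_{uc}\in\Z_Q$ as $X_{uc}\bmod Q$ if $X_{uc}\le B$,
and as $0$ otherwise. We have $\Pr[X_{uc}>B]\le\bar\mu/B$. Choose first
$\sigma$ and then $B$ so large that every value of a symbol has probability
between $2^{-1/K}/Q$ and $2^{1/K}/Q$. Given a successful transcript the symbols
are independent. Hence the row $Y_u=(Y_{uc})_{c\in C}$ has a distribution
$\pi_u$ with
\begin{equation}\label{eq:flat}
Q^{-D}/n\le\pi_u(y)\le nQ^{-D}\qquad\text{for all }y\in\Z_Q^D .
\end{equation}
The values $\pi_u(y)$ can be computed by dynamic programming.

\emph{Sentences.} For $1\le j\le k$, let $\varphi_j$ say the following. There
are $j$ distinct vertices satisfying $\row$ such that, for all $y,y'$, their
symbols with respect to the set $\{x\mid\cell(x,y,y')\}$ sum to zero in $\Z_Q$.
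This is a first-order sentence independent of $n$, because $j,Q,B$ are
constants. If the formulas define the table, then $\varphi_j$ holds exactly
when some $j$ distinct rows sum to zero.

\emph{The algorithm.}
\begin{enumerate}
\item Explore independent samples of $\mathcal G_n$ until an exploration
succeeds. Keep only its transcript and output.
\item Let $j$ be the largest integer with $(2|R|)^j\le Q^D/(2n)$. Then $j\ge1$
because $Q^D\ge n^4$, and $j\le k$ because $|R|\ge n^\theta$. In particular $j$
is invertible modulo $Q$.
\item For each $u\in R$, take the next list entry $x$ and extend $x-j^{-1}z$ by
$D-d$ uniform coordinates to a vector $y$. Accept with probability
$\pi_u(y)Q^D/n$, which is at most one by~\eqref{eq:flat}, and repeat until
acceptance. Set $Y_u=y$ and $x_u=x$ for the accepted trial. This takes $n$
trials in expectation, and $Y_u$ has distribution $\pi_u$.
\item For each vertex $u$, complete the transcript to a graph $G^{(u)}$. For
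$v\in R\setminus\{u\}$ and $c\in C$, sample the pairs between $v$ and $T_c$
conditioned on the symbol $Y_{vc}$, by rejection. Sample all other unqueried
pairs with their original probabilities. Run $\mathcal A_{\varphi_j}$ on
$G^{(u)}$ with $\delta=n^{-\kappa-7}$.
\item Output the entries $x_u$ of those $u\in R$ for which the answer was
``false''.
\end{enumerate}

\emph{Analysis.} Each $G^{(u)}$ is distributed as $\mathcal G_n$ conditioned on
success. On this distribution, each $\mathcal A_{\varphi_i}$ with $i\le k$ errs
with probability at most $\delta n^\kappa=n^{-7}$. We add Property~4 and take a
union bound over $u$ and $i$. With probability at least $1-(k+1)n^{-6}$, all
answers are correct and the formulas define the table in every $G^{(u)}$.

For $u\in R$, let $Y_u'$ be the row of $u$ in $G^{(u)}$. Given the transcript,
the $2|R|$ vectors $Y_u,Y_u'$ are independent and satisfy~\eqref{eq:flat}. For
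a $j$-set $J\subseteq R$, let $F_J$ be the event that $\sum_{u\in J}Y_u=0$ and
that no other $j$ of the $2|R|$ vectors sum to zero. The first condition has
probability at least $Q^{-D}/n$. Any other choice of $j$ vectors includes one
outside $\{Y_u\mid u\in J\}$, so it sums to zero with conditional probability
at most $nQ^{-D}$. There are at most $(2|R|)^j\le Q^D/(2n)$ choices. Therefore
$\Pr[F_J]\ge Q^{-D}/(2n)$.

The events $F_J$ are disjoint. By the maximality of $j$, their number is
\[
\binom{|R|}{j}\ge(2k)^{-k}(2|R|)^j\ge(2k)^{-k}\,\frac{Q^D}{4n^2}.
\]
So one of them occurs with probability at least $(2k)^{-k}/(8n^3)\ge n^{-4}$.
On $F_J$, the table of $G^{(u)}$ has $j$ rows with sum zero if and only if
$u\notin J$. With correct answers, the algorithm thus outputs $(x_u)_{u\in J}$.
The first $d$ coordinates of $\sum_{u\in J}Y_u=0$ say that
$\sum_{u\in J}x_u=z$.

The success probability is at least $n^{-4}/2$. The expected run time is
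$O(n^{c_2})$ for an integer $c_2$ that depends only on $\kappa$ and on the
constant $c$ of Definition~\ref{def:tractable}. It does not depend on $\eps$.
Stopping after $n^{c_2+5}$ steps loses probability $O(n^{-5})$ and ensures that
the list is long enough. So $c_1=c_2+5$ works.
\end{proof}

\subsection{From Sums to Short Vectors}\label{sec:lattice}

In the \emph{short integer solution problem} with parameters $d,m,q,\nu$, we
are given a uniform matrix $\mathbf A\in\Z_q^{d\times m}$. We have to find a
non-zero $e\in\Z^m$ with $\mathbf Ae\equiv0\pmod q$ and $\|e\|_2\le\nu$. We use
the following form of Ajtai's reduction~\cite{Ajtai}.

\begin{proposition}[Micciancio and Regev {\cite[Section~5]{MR}}]\label{prop:MR}
Let $m,q,\nu$ be polynomially bounded in $d$, with $q\ge8d\sqrt m\,\nu$. There
is a randomized polynomial-time reduction from worst-case
$\mathrm{SIVP}_\gamma$, with $\gamma=\nu\sqrt d\log d$, to solving the short
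integer solution problem with non-negligible probability.
\end{proposition}

The next lemma follows the approach of~\cite{BSV}. We give a full proof, since
we work over $\Z_Q^d$ and $\mathcal B$ succeeds only rarely.

\begin{lemma}\label{lem:SIS}
Let $k,Q,\ell,\mathcal B$ be as in Lemma~\ref{lem:sums}. Let $r$ be minimal
with $Q^r\ge d^6$, and put $q=Q^r$, $m=4d\lceil\log q\rceil$ and
$\nu=\sqrt{mq}$. Then the short integer solution problem can be solved with
probability $1-o(1)$ in time $\ell^4d^{O(1)}$.
\end{lemma}
\begin{proof}
A \emph{bank} consists of $\lceil2d\ell\ln Q\rceil$ lists of $\ell$ vectors
from $\Z_Q^d$, each with fixed random coins for $\mathcal B$. It is
\emph{complete} if for every $z\in\Z_Q^d$ the algorithm $\mathcal B$ succeeds
on one of its lists. If all vectors and coins are independent and uniform, then
a fixed $z$ fails on all lists with probability at most $Q^{-2d}$. So the bank
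is complete with probability at least $1-Q^{-d}$.

We work with pairs $(e,v)$, where $e\in\Z^m$ and $v=\mathbf Ae\bmod q$. A
\emph{sample} is such a pair with $e$ uniform in $\{0,1\}^m$. A pair has
\emph{level} $i$ if $v\equiv0\pmod{Q^i}$, and for $i<r$ its \emph{digit} at
that level is $(v/Q^i)\bmod Q$. We build banks $0,\dots,r-1$ in this order. The
vectors in bank $i$ are the digits of pairs of level $i$, which we store with
them.

To \emph{raise} a pair from level $i$ to level $i+1$, use bank $i$ to find at
most $k$ stored pairs whose digits sum to its digit, and subtract them. Each
pair in bank $i$ is a new sample raised from level $0$ to level $i$. By
induction, such a pair satisfies
\[
\|e\|_\infty\le1+k\sum_{l<i}(k+1)^l=(k+1)^i .
\]
At the end we raise one more sample $(e_0,\mathbf Ae_0)$ to level $r$ and
output its first component $e$. Then $\mathbf Ae\equiv0\pmod q$ and
$\|e\|_2\le\sqrt m(k+1)^r\le\nu$. We use $\ell^2d^{O(1)}$ samples, and raising
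one takes time $\ell^2d^{O(1)}$.

We show that a.a.s.\ all banks are complete. All decisions depend only on the
second components of the samples and on the coins. Suppose first that these
components are independent and uniform, and fix complete banks $0,\dots,i-1$.
What we subtract from a sample on its way to level $i$ depends only on
$v\bmod Q^i$. So its digit at level $i$ is uniform, independently for different
samples. Hence all banks are complete with probability at least $1-rQ^{-d}$.

Now consider the true samples. The maps $e\mapsto\mathbf Ae$ on $\{0,1\}^m$
form a universal hash family, because the difference of two distinct inputs has
an entry $\pm1$. By the leftover hash lemma~\cite{HILL}, the distance of
$\mathbf Ae$ from uniform, averaged over $\mathbf A$, is at most
$\sqrt{q^d/2^m}\le q^{-d}$. Summed over all $2^{O(d)}$ samples, this is $o(1)$.

Finally, fix $\mathbf A$ and the banks. The output has the form
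$e=e_0-F(\mathbf Ae_0)$ for a fixed function $F$, which takes at most $q^d$
values. So $e=0$ with probability at most $q^d/2^m=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:tables}, Lemmas~\ref{lem:sums} and~\ref{lem:SIS} apply for
every $0<\eps<1/4$. We have $d^6\le q\le Qd^6$ and $m=O(d\log d)$. For large
$d$ it follows that $q\ge8d\sqrt m\,\nu$ and $\nu\sqrt d\log d\le d^5$.
Proposition~\ref{prop:MR} then solves $\mathrm{SIVP}_{d^5}$ in time
$2^{4c_1\eps d}$ times a polynomial. Since $c_1$ does not depend on $\eps$,
Hypothesis~\ref{hyp:lattice} is false.
\end{proof}

\section{Random Graphs with a Zero-One Law}\label{sec:zeroone}

In this section we prove Theorem~\ref{thm:junta}. We isolate a test for
matrices that is enough to learn juntas, and then implement it on each of the
two models.

\subsection{Learning from Certificates}\label{sec:learning}

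\begin{definition}
A \emph{$k$-test} is a randomized algorithm on $0/1$ matrices with $N+1$ rows
and $3(N+1)$ columns. It accepts a uniform matrix with probability $1-o(1)$. It
never accepts a matrix in which some set of at most $k+1$ rows has no all-one
column.
\end{definition}

\begin{lemma}\label{lem:learn}
If there is a $c$ such that for every $k$ some $k$-test runs in time $O(N^c)$,
then Hypothesis~\ref{hyp:junta} is false.
\end{lemma}
\begin{proof}
We may assume $c\ge2$. Let $f$ be a non-constant $k$-junta. For $0\le i\le N$
define a distribution $\mathcal D_i$ on $\{0,1\}^{N+1}$. Choose a uniform bit
$b$ and draw examples until $f(x)=b$, which takes at most $2^k$ draws in
expectation. Replace $x_1,\dots,x_i$ by uniform bits and output $(x,b)$. Then
$\mathcal D_N$ is uniform, and $\mathcal D_i=\mathcal D_{i-1}$ if $f$ does not
depend on variable $i$.

Form a matrix from independent columns drawn from $\mathcal D_i$, and
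complement each row independently with probability $1/2$. Let $P_i$ be the
probability that the test accepts it. Then $P_N=1-o(1)$. For $i=0$, consider
the last row together with the rows of the relevant variables. With probability
$1/2$, the pattern that is turned into all ones on these rows has $b\ne f(x)$.
Such a pattern never occurs, so $P_0\le1/2$.

Thus $P_i-P_{i-1}\ge1/(3N)$ for some $i$. Estimate each $P_i$ within $1/(20N)$
from $O(N^2\log N)$ runs. With probability $1-o(1)$, some consecutive estimates
differ by more than $1/(5N)$, and every index at which this happens is a
relevant variable.

We finish as in~\cite{MOS}. Fix the variable we found in both ways and recurse,
obtaining examples for the restrictions by rejection. Whether a restriction is
constant is decided from $O(\log N)$ examples. There are fewer than $2^{k+1}$
calls, so $f$ is learned in time $O(N^{c+4})$.
\end{proof}

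\subsection{Dense Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:junta} for $G(n,1/2)$]
Let $n=3(N+1)$. Take three copies $U_0,U_1,U_2$ of the row set, with indices
read modulo three, and split the matrix into three square blocks. Join
$i\in U_s$ to $j\in U_{s+1}$ if and only if entry $(i,j)$ of block $s$ is zero.
Choose the edges inside each $U_s$ uniformly. Accept if the errorless
algorithm, run with $\delta=1/n$, reports that there is no dominating set of
size at most $3(k+1)$.

A uniform matrix yields $G(n,1/2)$, which a.a.s.\ has no dominating set of
constant size. If a set of at most $k+1$ rows has no all-one column, then its
copy in $U_s$ dominates $U_{s+1}$ for each $s$, and we do not accept. So this
is a $k$-test, and the exponent of its run time does not depend on $k$.
Lemma~\ref{lem:learn} applies.
\end{proof}

\subsection{Irrational Exponents}

Let $p=n^{-a}$ with irrational $0<a<1$. We use the markers and steps of
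Section~\ref{sec:ER} and condition on $\mathcal E$.

\begin{lemma}\label{lem:anysize}
For every open interval $I\subseteq(0,1)$ there are $y\in I$ and a fixed
sequence of steps that a.a.s.\ turns a fresh marker into a fresh set of size
$\Theta(n^y)$.
\end{lemma}
\begin{proof}
Shrink $I$ so that, for one integer $j\ge0$, all $y\in I$ satisfy
$aj<1-y<a(j+1)$. Then $I'=I-1+a(j+1)$ is a subinterval of $(0,a)$. As $a$ is
irrational, the numbers $y_1,y_2,\dots$ are positive and dense in $(0,a)$.
Choose $i$ with $y_i\in I'$, and perform steps of types $j_1,\dots,j_i,j$. By
Lemma~\ref{lem:step}, the result has size $\Theta(n^{y_i+1-a(j+1)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:junta} for irrational $a$]
Fix $k$. Let $m$ be an integer with $a/m<1-a$, and let $\eta=a/(8m(k+1))$. By
Lemma~\ref{lem:anysize} we obtain from $M_1$ a set $F$, and then from $M_2$ a
set $C$, of sizes $\Theta(n^{y_F})$ and $\Theta(n^{y_C})$, where
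\[
a-\eta<m(y_F-a)<a\qquad\text{and}\qquad\frac a{4m}<y_C<\frac a{2m}.
\]
No pair inside $F$, between $C$ and $F$, or between $F$ and an unused vertex
has been queried.

Starting from the singletons of $C$, perform $m$ further steps in which the
candidates are the vertices of $F$ not chosen so far. Before each of them, the
current union has size $O(n^{y_C+(m-1)a/m})=o(1/p)$. As in
Lemma~\ref{lem:step}, a.a.s.\ each step multiplies all sizes by
$(1+o(1))p|F|$. We end with disjoint sets $T_c\subseteq F$ for $c\in C$, each
of size $\Theta(n^{m(y_F-a)})$. Let $R$ be the set of unused vertices. A vertex
of $R$ has a neighbor in $T_c$ with probability $\rho_c=1-(1-p)^{|T_c|}$,
independently for all rows and columns.

The exploration succeeds if $\mathcal E$ holds, $|R|\ge n/2$,
$|C|\ge n^{a/(4m)}$, and $n^{-\eta}\le\rho_c\le1/2$ for all $c$. Given
$\mathcal E$, this happens a.a.s. So the success probability is at least
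$n^{-\kappa}$, with $\kappa$ depending only on $a$.

Let $\psi$ say that for any $k+1$ vertices of $R$ there is a $c\in C$ such that
each of them has a neighbor in $T_c$. With the markers described as in
Lemma~\ref{lem:ERmarkers}, this is a first-order sentence. Conditioned on
success, a.a.s.\ there is no stray clique. Moreover the stated property fails
with probability at most $n^{k+1}\exp(-|C|n^{-\eta(k+1)})=o(1)$.

The $k$-test takes $n=3(N+1)$ and repeats the exploration until it succeeds. It
identifies the rows of the matrix with $N+1$ vertices of $R$, and $|C|$ of its
columns with $C$. Such a vertex $u$ is to have a neighbor in $T_c$ exactly if
entry $(u,c)$ is one and an independent coin of bias $2\rho_c$ shows heads. The
test samples the pairs between $u$ and $T_c$ conditioned on this decision, and
all other unqueried pairs with probability $p$. It accepts if there is no stray
clique and the errorless algorithm, run with $\delta=n^{-\kappa-1}$, reports
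that $\psi$ holds.

A uniform matrix yields $G(n,p)$ conditioned on success, so it is accepted
a.a.s. If at most $k+1$ rows have no all-one column and there is no stray
clique, then $\psi$ is false and the test does not accept. The expected run
time is polynomial with an exponent independent of $k$. Rejecting runs that
exceed this bound by a factor $n$ gives a $k$-test to which
Lemma~\ref{lem:learn} applies.
\end{proof}

\section{Implications for Various Graph Models}

Combining our lower bounds with the algorithms of~\cite{DKR}
and~\cite{Grohe01} locates the boundary of tractability without labels.

\begin{corollary}
Assume Hypothesis~\ref{hyp:lattice}. Model-checking takes expected FPT time on
unlabeled Chung--Lu graphs with exponent $\alpha>2$ if and only if
$\alpha\ge3$.
\end{corollary}

The Chung--Lu model with exponent $\alpha$ is $\alpha$-power-law-bounded in the
sense of~\cite{DKR}. So the bound $\alpha\ge3$ in the meta-theorem of that
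paper cannot be lowered, even if labels are dropped.

\begin{corollary}
Let $a>0$. Assume Hypothesis~\ref{hyp:lattice} if $a$ is rational and
Hypothesis~\ref{hyp:junta} otherwise. Model-checking takes expected FPT time on
unlabeled $G(n,n^{-a})$ if and only if $a\ge1$.
\end{corollary}

The last corollary gives a conditional answer to the question of~\cite{FFH}.

\begin{corollary}
Assume Hypothesis~\ref{hyp:junta}. Then $k$-dominating set cannot be decided in
expected FPT time on $G(n,1/2)$.
\end{corollary}

\section{Conclusion}

Random graphs with the degree exponents seen in practice are hard for
first-order model-checking without any adversary. Their own edges contain
random $k$-SUM instances, and a sentence can locate and read them.

Several questions remain. We do not know whether the assumption
$\mathrm{AW}[*]\not\subseteq\mathrm{FPT/poly}$ of~\cite{DR} suffices without
labels. Theorem~\ref{thm:junta} rests on an average-case hypothesis, and a
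worst-case one for $G(n,1/2)$ would be desirable. Theorem~\ref{thm:main}
excludes small inverse polynomial error but says nothing about constant error.
Finally, we have not treated clustered models such as hyperbolic random graphs.
Their edges depend on geometry, so both the markers and the tables would have
to be built differently.

\begin{thebibliography}{99}

\bibitem{Ajtai} M.~Ajtai. Generating hard instances of lattice problems.
In \emph{STOC}, 1996.

\bibitem{BFKL} A.~Blum, M.~Furst, M.~Kearns, and R.~Lipton. Cryptographic
primitives based on hard learning problems. In \emph{CRYPTO}, 1993.

\bibitem{BKW} A.~Blum, A.~Kalai, and H.~Wasserman. Noise-tolerant learning, the
parity problem, and the statistical query model. \emph{J. ACM}, 50(4), 2003.

\bibitem{BT} A.~Bogdanov and L.~Trevisan. Average-case complexity.
\emph{Foundations and Trends in Theoretical Computer Science}, 2(1), 2006.

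\bibitem{BBB} E.~Boix-Adser\`a, M.~Brennan, and G.~Bresler. The average-case
complexity of counting cliques in Erd\H{o}s--R\'enyi hypergraphs.
In \emph{FOCS}, 2019.

\bibitem{BSV} Z.~Brakerski, N.~Stephens-Davidowitz, and V.~Vaikuntanathan. On
the hardness of average-case $k$-SUM. In \emph{APPROX/RANDOM}, 2021.

\bibitem{CL} F.~Chung and L.~Lu. The average distances in random graphs with
given expected degrees. \emph{PNAS}, 99(25), 2002.

\bibitem{CSN} A.~Clauset, C.~R. Shalizi, and M.~E.~J. Newman. Power-law
distributions in empirical data. \emph{SIAM Review}, 51(4), 2009.

\bibitem{DKR} J.~Dreier, P.~Kuinke, and P.~Rossmanith. First-order
model-checking in random graphs and complex networks. In \emph{ESA}, 2020.
Full version: arXiv:2006.14488.

\bibitem{DMT} J.~Dreier, N.~M\"ahlmann, and S.~Toru\'nczyk. First-order model
checking on monadically dependent graph classes. arXiv:2611.08143, 2026.

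\bibitem{DR} J.~Dreier and P.~Rossmanith. Hardness of FO model-checking on
random graphs. In \emph{IPEC}, 2019.

\bibitem{Fagin} R.~Fagin. Probabilities on finite models.
\emph{J. Symbolic Logic}, 41(1), 1976.

\bibitem{FFH} N.~Fountoulakis, T.~Friedrich, and D.~Hermelin. On the
average-case complexity of parameterized clique. arXiv:1410.6400, 2014.

\bibitem{Grohe01} M.~Grohe. Generalized model-checking problems for first-order
logic. In \emph{STACS}, 2001.

\bibitem{Grohe08} M.~Grohe. Logic, graphs, and algorithms. In \emph{Logic and
Automata}, 2008.

\bibitem{GKS} M.~Grohe, S.~Kreutzer, and S.~Siebertz. Deciding first-order
properties of nowhere dense graphs. \emph{J. ACM}, 64(3), 2017.

\bibitem{HILL} J.~H{\aa}stad, R.~Impagliazzo, L.~Levin, and M.~Luby. A
pseudorandom generator from any one-way function. \emph{SIAM J. Comput.},
28(4), 1999.

\bibitem{MR} D.~Micciancio and O.~Regev. Worst-case to average-case reductions
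based on Gaussian measures. \emph{SIAM J. Comput.}, 37(1), 2007.

\bibitem{MOS} E.~Mossel, R.~O'Donnell, and R.~Servedio. Learning functions of
$k$ relevant variables. \emph{J. Comput. Syst. Sci.}, 69(3), 2004.

\bibitem{SS} S.~Shelah and J.~Spencer. Zero-one laws for sparse random graphs.
\emph{J. Amer. Math. Soc.}, 1(1), 1988.

\bibitem{Vadhan} S.~Vadhan. On learning vs.\ refutation. In \emph{COLT}, 2017.

\bibitem{Valiant} G.~Valiant. Finding correlations in subquadratic time, with
applications to learning parities and the closest pair problem.
\emph{J. ACM}, 62(2), 2015.

\bibitem{Vardi} G.~Vardi. Hardness of learning juntas and decision trees from
subexponential LWE. arXiv:2611.41514, 2026.

\bibitem{Wagner} D.~Wagner. A generalized birthday problem. In \emph{CRYPTO},
2002.

\end{thebibliography}

\end{document}
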